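\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Faber-Krahn inequalities for Dirac operators on surfaces]{Faber-Krahn inequalities for Dirac operators on curved surfaces. The optimal disk for every mass and every curvature bound.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the first positive eigenvalue of the Dirac operator with mass $m\geq0$ and infinite mass boundary conditions among Riemannian disks of given area whose Gauss curvature is at most $\kappa$. For all values of the parameters, the unique minimizer is a geodesic disk of constant curvature $\min(\kappa,\kappa_\star)$, with an explicit threshold $\kappa_\star$. The planar Faber-Krahn inequality and Raulot's inequality are special cases. We obtain in particular the Faber-Krahn inequality on Cartan-Hadamard surfaces, on minimal disks and on the sphere up to the area of a hemisphere, as well as the sharp bound $E(E-m)|\Omega|\geq2\pi$ for arbitrary metrics.
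\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations and state of the art}
The spectral gap of a graphene quantum dot is modeled by the first positive eigenvalue of a two-dimensional Dirac operator with infinite mass boundary conditions. A basic question is how small this gap can be when the area of the dot is prescribed. We study it for dots which are allowed to be curved.

By a \emph{Riemannian disk} we mean a smooth compact Riemannian surface $\Omega$ diffeomorphic to the closed unit disk $\overline\D$. In isothermal coordinates, $\Omega$ is $\overline\D$ with the metric $h^2|dz|^2$, where $h\in C^\infty(\overline\D)$ is positive. Its area and Gauss curvature are
\[
	|\Omega|=\int_\D h^2dx,\qquad K=-h^{-2}\Delta\log h.
\]
The Dirac operator with mass $m\geq0$ and infinite mass boundary conditions acts in $L^2(\D,h\,dx;\C^2)$ as
\begin{multline*}
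	D_m^\Omega:=\frac1h\begin{pmatrix}0&-2\rmi\dz\\-2\rmi\db&0\end{pmatrix}+\begin{pmatrix}m&0\\0&-m\end{pmatrix},\\
	\dom(D_m^\Omega):=\{(u_1,u_2)^\top\in H^1(\D,\C^2):u_2=\rmi zu_1\text{ on }\partial\D\},
\end{multline*}
where $\dz=\frac12(\partial_1-\rmi\partial_2)$ and $\db=\frac12(\partial_1+\rmi\partial_2)$. It is self-adjoint with compact resolvent, and $E_1(\Omega,m)$ denotes its first positive eigenvalue. If $\Omega=F(\D)$ is a smooth planar domain, with $F$ conformal, then $h=|F'|$. In that case the map $(u_1,u_2)\mapsto(\sqrt{F'}\,u_1\circ F,\overline{\sqrt{F'}}\,u_2\circ F)$ identifies the operator of \cite{ABLO,AQ,BFSVa} with $D_m^\Omega$.

Two sharp lower bounds are known. The first one holds for all metrics, but only without mass:
\begin{equation}\label{eqn:raulot}
	E_1(\Omega,0)^2\geq\frac{2\pi}{|\Omega|},
\end{equation}
with equality for the hemisphere. This counterpart of B\"ar's inequality \cite{B92} is a case of a theorem of Raulot \cite{R06}; for planar domains see \cite{BFSVb}. For higher eigenvalues on the closed sphere we refer to \cite{M26}.

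The second one holds for all masses, but only for flat metrics. Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos \cite{ABLO} conjectured that the disk minimizes $E_1(\Omega,0)$ among simply connected planar domains of given area. After partial results for related boundary conditions \cite{D26,DMS}, this was proved for every $m\geq0$ by Ammari and Qiu \cite{AQ}.

Our main result contains both bounds and covers all the remaining values of the mass and of the curvature bound. Fix an area $A>0$. For $\kappa<4\pi/A$, let $B_\kappa$ be the geodesic disk of area $A$ in the complete simply connected surface of constant curvature $\kappa$. Set
\begin{equation}\label{eqn:star}
	E_\star:=\frac m2+\sqrt{\frac{m^2}4+\frac{2\pi}A},\qquad \kappa_\star:=E_\star^2-m^2=\frac{2\pi}A\Big(1+\frac m{E_\star}\Big)\in\Big[\frac{2\pi}A,\frac{4\pi}A\Big).
\end{equation}

\begin{thm}\label{thm:main}
Let $m\geq0$ and $\kappa\in\R\cup\{+\infty\}$. If $\Omega$ is a Riemannian disk of area $A$ with $K\leq\kappa$, then
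\[
	E_1(\Omega,m)\geq E_1\big(B_{\min(\kappa,\kappa_\star)},m\big),
\]
with equality if and only if $\Omega$ is isometric to $B_{\min(\kappa,\kappa_\star)}$. Moreover, $E_1(B_{\kappa_\star},m)=E_\star$.
\end{thm}

Since $\kappa_\star\geq2\pi/A$, and since minimal surfaces in $\R^n$ have $K\leq0$, the following statements are immediate consequences.

\begin{corol}\label{cor:main}
Let $m\geq0$.
\begin{enumerate}
\item Every Riemannian disk satisfies
\[
	E_1(\Omega,m)\big(E_1(\Omega,m)-m\big)\geq\frac{2\pi}{|\Omega|},
\]
with equality only for the spherical cap $B_{\kappa_\star}$.
\item Geodesic disks are the only minimizers of $E_1(\cdot,m)$ among smooth bounded simply connected domains of given area in the hyperbolic plane. The same holds in the unit sphere for areas up to $2\pi$.
\item The flat disk is, up to isometry, the only minimizer among Riemannian disks of given area with $K\leq0$. This class contains the smooth bounded simply connected domains of Cartan-Hadamard surfaces and the immersed minimal disks of $\R^n$.
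\end{enumerate}
\end{corol}

\begin{rem}
The threshold $\kappa_\star$ has no analogue for the Dirichlet Laplacian. There, $B_\kappa$ is optimal for every $\kappa<4\pi/A$ (see \cite{Ban}) and the optimal eigenvalue tends to $0$ as $\kappa\to4\pi/A$. For the Dirac operator, Theorem \ref{thm:main} shows that $B_\kappa$ is optimal in its class if and only if $\kappa\leq\kappa_\star$.
\end{rem}

We deduce Theorem \ref{thm:main} from a result on massless operators with quantum dot boundary conditions. For $\alpha\in(0,\frac\pi2)$, let $\lambda_\alpha(\Omega)$ be the smallest $\lambda>0$ for which the problem
\begin{equation}\label{eqn:sys}
	\left\{\begin{array}{ll}
	2\db u=-\lambda hv,\quad 2\dz v=\lambda hu&\text{in }\D,\\
	v=(\tan\alpha)\,zu&\text{on }\partial\D
	\end{array}\right.
\end{equation}
has a non-trivial solution. For $\alpha=\frac\pi4$ this is $E_1(\Omega,0)$. We write
\[
	\kappa_\alpha:=\frac{4\pi\sin^2\alpha}A.
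\]

\begin{thm}\label{thm:dots}
Let $\alpha\in(0,\frac\pi2)$ and let $\Omega$ be a Riemannian disk of area $A$.
\begin{enumerate}
\item\label{itm:FK} If $K\leq\kappa\leq\kappa_\alpha$, then $\lambda_\alpha(\Omega)\geq\lambda_\alpha(B_\kappa)$, with equality if and only if $\Omega$ is isometric to $B_\kappa$.
\item\label{itm:conf} With no assumption on $K$, there holds $\lambda_\alpha(\Omega)^2\geq\kappa_\alpha$, with equality if and only if $\Omega$ is isometric to $B_{\kappa_\alpha}$.
\end{enumerate}
\end{thm}

The proof of Point \eqref{itm:FK} follows the scheme of Ammari and Qiu \cite{AQ}. We owe to their paper the use of the stream function, the identity \eqref{eqn:gsr}, the analysis of boundary zeros, the continuation argument, and the idea of applying an isoperimetric inequality to the level sets of a sphere-valued map. As they are stated there for planar domains, we prove them again in the form we need.

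Curvature creates two difficulties. First, the maximum principle which keeps $u$ away from zero requires $K\leq\lambda^2$, a condition involving the unknown eigenvalue. It is recovered along the continuation from a lower bound that does not involve $K$. Second, the growth rate of the area enclosed by a level curve is not monotone in the length of this curve. The isoperimetric inequality is useful only on the increasing branch, and $B_\kappa$ lies on this branch when $\kappa\leq\lambda^2$. This is the origin of the threshold.

For Point \eqref{itm:conf} the maximum principle is not available. We show that a metric which is optimal for a subcritical problem automatically has curvature at most $\lambda^2$, which brings us back to the first case. Subcritical approximation is classical for the Yamabe problem and was used for spinors by Ammann \cite{A09}.

Finally, let us say what is not achieved here. The planar case $\kappa=0$ of Theorem \ref{thm:main} is due to \cite{AQ}, and the case $m=0$, $\kappa=+\infty$ is \eqref{eqn:raulot}. Our argument uses simple connectedness and two-dimensional conformal covariance. It does not settle the Faber-Krahn conjecture for the three-dimensional MIT bag model \cite{AMSV}, nor the polygonal problem, for which we refer to \cite{KLS} in the case of rectangles.

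\subsection{Structure of the paper}
Section \ref{sec:prelim} collects facts on the resolvent, on Bol's inequality and on geodesic disks. In Section \ref{sec:zero} we prove that the first component of the ground state does not vanish when $K\leq\kappa_\alpha$. The two points of Theorem \ref{thm:dots} are proved in Sections \ref{sec:FK} and \ref{sec:conf}, and Theorem \ref{thm:main} in Section \ref{sec:mass}.

\section{Preliminaries}\label{sec:prelim}
Until Section \ref{sec:mass}, $\alpha\in(0,\frac\pi2)$ is fixed and $\tau:=\tan\alpha$. Gradients, Laplacians and the elements $dx$, $ds$ are Euclidean. Vectors of $\R^2$ are identified with complex numbers, so that $\nabla p=2\db p$ for a real function $p$.

\subsection{The resolvent at zero}
Let $D_\alpha(u,v):=(2\dz v,-2\db u)$, defined on the pairs $(u,v)\in H^1(\D,\C^2)$ with $v=\tau zu$ on $\partial\D$. Problem \eqref{eqn:sys} reads $D_\alpha\psi=\lambda h\psi$, with $\psi=(u,v)$. For $f=(f_1,f_2)$, define $Gf=(u,v)$ by
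\begin{align*}
	u(z)&:=\frac1{2\pi}\int_\D\Big(\frac{f_1(w)}{\tau(1-z\bar w)}-\frac{f_2(w)}{z-w}\Big)dx(w),\\
	v(z)&:=\frac1{2\pi}\int_\D\Big(\frac{f_1(w)}{\bar z-\bar w}-\frac{\tau f_2(w)}{1-\bar zw}\Big)dx(w).
\end{align*}
Two of the four terms are Cauchy transforms. The other two are harmonic functions whose traces are those of the Cauchy transforms, up to a smooth factor. By the standard estimates for the Cauchy transform (see \cite[Chap. I]{V62}) and for the Dirichlet problem, $G$ is bounded
\begin{equation}\label{eqn:map}
	L^q(\D)\to W^{1,q}(\D)\quad(1<q<\infty),\qquad C^{k,1/2}(\overline\D)\to C^{k+1,1/2}(\overline\D)\quad(k\geq0).
\end{equation}
One checks directly that $Gf$ satisfies the boundary condition and that $D_\alpha Gf=f$. If $D_\alpha\psi=0$, then $\tau\int_{\partial\D}|u|^2ds=\int_\D2\dz(\bar uv)dx=0$, so the harmonic functions $u,v$ vanish. Hence $G=D_\alpha^{-1}$. Its kernel is Hermitian, so $G$ is compact and self-adjoint in $L^2(\D,\C^2)$.

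For any positive $h\in C(\overline\D)$, the number $1/\lambda_\alpha(h)$ is thus the largest eigenvalue of $h^{1/2}Gh^{1/2}$, that is
\begin{equation}\label{eqn:var}
	\frac1{\lambda_\alpha(h)}=\max_{f\in L^2(\D,\C^2)\setminus\{0\}}\frac{\langle Gf,f\rangle}{\int_\D h^{-1}|f|^2dx}.
\end{equation}
The choice $f=(1,0)$ shows that this maximum is positive. It depends continuously on $\alpha$ and on $h$ for the uniform norm. When $h$ is smooth, \eqref{eqn:map} shows that solutions of \eqref{eqn:sys} belong to $C^\infty(\overline\D)$. We call \emph{ground state} a non-trivial solution with $\lambda=\lambda_\alpha(h)$.

\subsection{Bol's inequality}
Set $I(a):=\sqrt{4\pi a-\kappa a^2}$. Bol's inequality states that a Riemannian disk with $K\leq\kappa$ and $\kappa|\Omega|<4\pi$ satisfies $|\partial\Omega|\geq I(|\Omega|)$, with equality only if $\Omega$ is isometric to a geodesic disk of constant curvature $\kappa$ (see \cite{Bol,Ban,O78}). We need it for subsets of any topology.

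\begin{lem}\label{lem:bol}
Under the same hypotheses, every smooth open set $U\Subset\D$ satisfies $|\partial U|\geq I(|U|)$, length and area being those of $\Omega$.
\end{lem}
\begin{proof}
Each component of $\partial U$ bounds a disk in $\Omega$, of area $A_j$. Hence $|\partial U|\geq\sum_jI(A_j)$ and $|U|=\sum_j\pm A_j$ for suitable signs. If $\kappa\leq0$, then $I$ is increasing and $I(a)/a$ is decreasing, so $I(|U|)\leq\sum_jI(A_j)$. If $\kappa>0$, then $I$ is concave and symmetric on $[0,4\pi/\kappa]$ and vanishes at both ends. Its periodic extension is therefore even and subadditive, and the same inequality follows.
\end{proof}

\subsection{Geodesic disks}
The model surface of curvature $\kappa$ is given by $h=(1+\kappa\varrho^2/4)^{-1}$, where $\varrho=|z|$. Let $r$ be the distance to the origin. It ranges over $[0,r_\kappa)$, with $r_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$ and $r_\kappa=+\infty$ otherwise. We have $h\varrho=\sn(r)$, where $\sn''+\kappa\sn=0$, $\sn(0)=0$ and $\sn'(0)=1$.

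The pair $(u,v)=(U(\varrho),V(\varrho)z/\varrho)$ solves the differential equations in \eqref{eqn:sys} if
\[
	\partial_\varrho U=-\lambda hV,\qquad\partial_\varrho(\varrho V)=\lambda h\varrho\,U.
\]
This system has a unique solution with $U(0)=1$ and $V(0)=0$. It depends continuously on $\lambda\geq0$, and $U$ is even and $V$ is odd, both being analytic. Let $\vartheta_\lambda(r)$ be the continuous argument of $U+\rmi V$ with $\vartheta_\lambda(0)=0$. Then
\begin{equation}\label{eqn:ode}
	\vartheta_\lambda'(r)=\lambda-\frac{\sin2\vartheta_\lambda(r)}{2\sn(r)}.
\end{equation}

\begin{lem}\label{lem:model}
Let $\lambda>0$.
\begin{enumerate}
\item\label{itm:m1} Assume $\kappa A<4\pi$ and let $R_A$ be the radius of $B_\kappa$. If $\vartheta_\lambda(R_A)\geq\alpha$, then $\lambda_\alpha(B_\kappa)\leq\lambda$. If the first inequality is strict, so is the second.
\item\label{itm:m2} If $\kappa=\lambda^2$, then $\vartheta_\lambda(r)=\lambda r/2$.
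\item\label{itm:m3} If $\kappa\leq\lambda^2$, there is $R\in(0,r_\kappa)$ such that $\vartheta_\lambda(R)=\alpha$ and $\vartheta_\lambda>\alpha$ on $(R,r_\kappa)$. On $(0,R]$ there holds
\[
	0\leq\lambda\sn(r)-\sin2\vartheta_\lambda(r)=O(r^3),\qquad\vartheta_\lambda'\geq\lambda/2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
As $\vartheta_0\equiv0$, in Point \eqref{itm:m1} there is $\lambda'\in(0,\lambda]$ with $\vartheta_{\lambda'}(R_A)=\alpha$, and $\lambda'<\lambda$ if $\vartheta_\lambda(R_A)>\alpha$. The radial solution for $\lambda'$ satisfies the boundary condition on $\partial B_\kappa$.

For Point \eqref{itm:m2}, the function $\lambda r/2$ solves \eqref{eqn:ode}. Its difference $d$ with $\vartheta_\lambda$ satisfies $d(0)=0$ and $dd'\leq0$ for small $r$, so $d\equiv0$. This also gives Point \eqref{itm:m3} when $\kappa=\lambda^2$.

Let $\kappa<\lambda^2$ and $y:=\lambda\sn-\sin2\vartheta_\lambda$, so that $\vartheta_\lambda'=\lambda/2+y/(2\sn)$. A Taylor expansion in \eqref{eqn:ode} gives $y=\frac\lambda8(\lambda^2-\kappa)r^3+O(r^5)$. As long as $y>0$ and $\vartheta_\lambda\leq\pi/2$, we have $\lambda r<2\vartheta_\lambda\leq\pi$. At a first zero of $y$ in this range we would get
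\[
	y'=\lambda(\sn'-\cos2\vartheta_\lambda)\geq\lambda(\cos\lambda r-\cos2\vartheta_\lambda)>0,
\]
which is impossible. Hence $\vartheta_\lambda$ increases to $\pi/2$ before $r=\pi/\lambda<r_\kappa$, with $y>0$ on the way. It never returns to $\pi/2$, because $\vartheta_\lambda'=\lambda>0$ at this level.
\end{proof}

\section{Non-vanishing of the ground state}\label{sec:zero}
The goal of this section is the following result.

\begin{prop}\label{prop:nonvan}
Let $\Omega$ be a Riemannian disk of area $A$ with $K\leq\kappa_\alpha$. Then the ground state $(u,v)$ is unique up to a factor, $u$ does not vanish in $\overline\D$, and $\lambda_\alpha(\Omega)^2\geq\kappa_\alpha$.
\end{prop}

In \S\ref{subsec:stream} and \S\ref{subsec:level}, $(u,v)$ is any non-trivial solution of \eqref{eqn:sys} with $\lambda>0$.

\subsection{The stream function}\label{subsec:stream}
The function $2\dz(\bar uv)=\lambda h(|u|^2-|v|^2)$ is real, so the vector field $\bar uv$ is curl free. On $\partial\D$ it equals $\tau|u|^2z$ and is normal. Hence there is a unique real $p\in C^\infty(\overline\D)$ such that
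\begin{equation}\label{eqn:p}
	2\db p=-\bar uv,\qquad\Delta p=-\lambda h(|u|^2-|v|^2),\qquad p|_{\partial\D}=0.
\end{equation}
We also set
\[
	W:=\frac{|u|^2}{\lambda h}-p.
\]
The following form is the curved version of the one introduced in \cite{ABLO}:
\[
	\fq_\lambda(\phi):=\int_\D\Big(\frac4{\lambda h}|\db\phi|^2-\lambda h|\phi|^2\Big)dx+\tau\int_{\partial\D}|\phi|^2ds,\qquad\phi\in C^\infty(\overline\D).
\]
An integration by parts shows that the associated sesquilinear form satisfies $\fq_\lambda[u,\phi]=0$ for all $\phi$.

\begin{lem}
For all $\xi\in C^\infty(\overline\D)$,
\begin{equation}\label{eqn:gsr}
	\fq_\lambda(u\xi)=4\int_\D\big(W|\db\xi|^2+p|\dz\xi|^2\big)dx.
\end{equation}
\end{lem}
\begin{proof}
Subtract $\re\fq_\lambda[u,u|\xi|^2]=0$ from $\fq_\lambda(u\xi)$ and use $\bar u\,\db u=\lambda h\,\db p$. This gives
\[
	\fq_\lambda(u\xi)=4\int_\D\frac{|u|^2}{\lambda h}|\db\xi|^2dx+4\re\int_\D\db p\,\big(\xi\dz\bar\xi-\bar\xi\dz\xi\big)dx.
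\]
We integrate the last term by parts, using $p|_{\partial\D}=0$ and $\re\db(\xi\dz\bar\xi-\bar\xi\dz\xi)=|\db\xi|^2-|\dz\xi|^2$.
\end{proof}

\begin{lem}\label{lem:pos}
Assume that $u$ does not vanish in $\overline\D$ and that $K\leq\lambda^2$. Then $p>0$ in $\D$ and $W\geq\min_{\partial\D}W>0$. Moreover, $\lambda=\lambda_\alpha(\Omega)$ and the ground state is unique up to a factor.
\end{lem}
\begin{proof}
At an interior critical point of $p$ we have $v=0$, so $\Delta p<0$ by \eqref{eqn:p}. Thus $p$ has no interior local minimum and $p>0$ in $\D$.

Set $Y:=\dz(u/h)$. From \eqref{eqn:sys}, \eqref{eqn:p} and $4\dz\db\log h=-Kh^2$ we get
\[
	\lambda\,\db W=u\overline Y,\qquad\db Y=\dz\Big(-\frac\lambda2v-\frac uh\db\log h\Big)=\frac{K-\lambda^2}4hu-Y\db\log h.
\]
Applying $\dz$ to the first identity, we obtain
\begin{equation}\label{eqn:W}
	\Delta W-4\Big(\frac{\dz u}u-\dz\log h\Big)\db W=\frac h\lambda(K-\lambda^2)|u|^2\leq0.
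\end{equation}
The real part of \eqref{eqn:W} is an inequality $\Delta W+\mathbf b\cdot\nabla W\leq0$ with $\mathbf b$ bounded. By the minimum principle, $W\geq\min_{\partial\D}W$, and this minimum is positive since $W=|u|^2/(\lambda h)$ on $\partial\D$.

By \eqref{eqn:gsr}, the form $\fq_\lambda$ is now non-negative and vanishes only on the multiples of $u$. A non-trivial solution $(u',v')$ of \eqref{eqn:sys} for some $\lambda'\in(0,\lambda]$ has $u'\not\equiv0$ and $\fq_{\lambda'}(u')=0$. If $\lambda'<\lambda$, then $\fq_\lambda(u')<0$, which is excluded. Hence $\lambda'=\lambda$ and $(u',v')$ is a multiple of $(u,v)$.
\end{proof}

The next lemma uses the similarity principle (see \cite[Thm. 2.2]{FHS}) in the following form. If $\Psi$ is a Lipschitz $\C^2$-valued function near $0$ with $|\db\Psi|\leq C|\Psi|$, then $\Psi$ is locally the product of a continuous invertible matrix and a holomorphic vector. In particular, either $\Psi\equiv0$ near $0$ or $\Psi=z^nc+o(|z|^n)$ for some $n\geq0$ and $c\neq0$.

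\begin{lem}\label{lem:bdry}
If $p\geq0$ in $\D$, then $u$ does not vanish on $\partial\D$.
\end{lem}
\begin{proof}
Assume $u(z_0)=0$ with $|z_0|=1$. Let $F$ be a M\"obius map from the upper half-plane onto $\D$ with $F(0)=z_0$. We replace $u,v,h,p$ by $\sqrt{F'}\,u\circ F$, $\overline{\sqrt{F'}}\,v\circ F$, $|F'|\,h\circ F$ and $p\circ F$. The differential equations in \eqref{eqn:sys} and \eqref{eqn:p} are preserved, and the boundary condition becomes $v=-\rmi\tau u$ on $\R$. Define
\[
	\Psi(z):=\begin{cases}\big(u(z),\overline{v(z)}\big)&\text{if }\im z\geq0,\\
	\big(\rmi\tau^{-1}v(\bar z),\rmi\tau\overline{u(\bar z)}\big)&\text{if }\im z<0.\end{cases}
\]
Near $0$, the function $\Psi$ is Lipschitz and satisfies $|\db\Psi|\leq C|\Psi|$. It does not vanish identically there. Otherwise the similarity principle at interior points and connectedness would make the solution trivial.

Taking the boundary condition into account, there are thus $n\geq1$ and $c\in\C\setminus\{0\}$ with
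\[
	u=cz^n+o(|z|^n),\qquad v=-\rmi\tau c\bar z^n+o(|z|^n).
\]
It follows that $2\db p=\rmi\tau|c|^2\bar z^{2n}+o(|z|^{2n})$, whence
\[
	p=\frac{\tau|c|^2}{2n+1}\im\big(z^{2n+1}\big)+o(|z|^{2n+1}).
\]
This is negative near $0$ on the ray $\arg z=3\pi/(4n+2)$, a contradiction.
\end{proof}

\subsection{Level sets of the phase}\label{subsec:level}
Assume that $u$ does not vanish in $\overline\D$ and set
\[
	\varphi:=v/\bar u,\qquad\theta:=\arctan|\varphi|,\qquad U_s:=\{\theta<s\},\qquad a(s):=\int_{U_s}h^2dx.
\]
On $\partial\D$ we have $\varphi=\tau zu/\bar u$. Hence $\theta=\alpha$ there, and $\varphi|_{\partial\D}$ has winding number $1$. In particular $\varphi$ has a zero. By Sard's theorem, for almost every $s\in(0,\alpha)$ the set $U_s$ is non-empty, smooth and relatively compact in $\D$. For such $s$, let $L(s):=\int_{\partial U_s}h\,ds$ be its perimeter in $\Omega$.

\begin{lem}\label{lem:level}
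For almost every $s\in(0,\alpha)$, there holds $\lambda L(s)>\pi\sin2s$ and
\begin{equation}\label{eqn:growth}
	a'(s)\geq\Phi_s\big(L(s)\big),\qquad\text{where }\Phi_s(L):=\frac{L^2}{\lambda L-\pi\sin2s}.
\end{equation}
In particular, $\lambda^2|\Omega|\geq4\pi\sin^2\alpha$.
\end{lem}
\begin{proof}
By \eqref{eqn:sys}, $2\dz\varphi=\lambda h\,(u/\bar u)(1+|\varphi|^2)$. Where $\varphi\neq0$, write locally $\varphi=e^{\rmi\beta}\tan\theta$. Taking moduli, we get
\[
	\big|2\dz\theta+\rmi\sin(2\theta)\dz\beta\big|=\lambda h.
\]
Let $s$ be a regular value of $\theta$, let $N$ be the outward unit normal of $U_s$ and let $T=\rmi N$. For a real function $g$ one has $2N\dz g=\partial_Ng-\rmi\partial_Tg$. Multiplying by $N$ inside the modulus and keeping the real part, we find
\[
	|\nabla\theta|+\tfrac12\sin(2s)\,\partial_T\beta\leq\lambda h\quad\text{on }\partial U_s.
\]
The form $d\beta$ is closed on $\overline\D\setminus U_s$, so $\int_{\partial U_s}d\beta=\int_{\partial\D}d\beta=2\pi$. Therefore
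\[
	0<\int_{\partial U_s}|\nabla\theta|\,ds\leq\lambda L(s)-\pi\sin2s.
\]
The coarea formula gives $a'(s)=\int_{\partial U_s}h^2|\nabla\theta|^{-1}ds$, and \eqref{eqn:growth} follows from the Cauchy-Schwarz inequality.

The function $\Phi_s$ has its minimum $4\pi\lambda^{-2}\sin2s$ at $L=2\pi\lambda^{-1}\sin2s$. As $a$ is non-decreasing, $|\Omega|\geq\int_0^\alpha a'(s)ds\geq4\pi\lambda^{-2}\sin^2\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonvan}}
For $t\in[0,1]$, set $h_t(z):=h(tz)$. This metric has curvature $K_t(z)=t^2K(tz)$, and its area $A_t$ satisfies $t^2A_t\leq A$. Hence
\begin{equation}\label{eqn:KA}
	K_tA_t\leq4\pi\sin^2\alpha.
\end{equation}
Let $\mathcal T$ be the set of those $t$ for which \eqref{eqn:sys}, with $h_t$ in place of $h$, has a solution with $\lambda>0$ and $u$ nowhere zero in $\overline\D$. For such a solution, Lemma \ref{lem:level} and \eqref{eqn:KA} give $K_t\leq\lambda^2$, so all the conclusions of Lemma \ref{lem:pos} hold. It thus suffices to prove that $1\in\mathcal T$.

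We have $0\in\mathcal T$. Indeed, $h_0$ is constant and we may take $u=J_0(x|z|)$ and $v=J_1(x|z|)z/|z|$. Here $x=\lambda h_0$ solves $J_1(x)=\tau J_0(x)$ and lies between $0$ and the first zero of the Bessel function $J_0$.

Let $t_n\to t$ and let $\psi_n=(u_n,v_n)$ be $L^2$-normalized ground states for $h_{t_n}$. By \eqref{eqn:var}, $\lambda_\alpha(h_{t_n})\to\lambda_\alpha(h_t)$. Since $\psi_n=\lambda_\alpha(h_{t_n})G(h_{t_n}\psi_n)$, the bounds \eqref{eqn:map} show that $(\psi_n)$ is bounded in $C^{1,1/2}(\overline\D)$. A subsequence converges uniformly to a ground state $(u,v)$ for $h_t$.

If $t\in\mathcal T$, then $u$ has no zero by uniqueness of the ground state. So $u_n$ has no zero for infinitely many $n$. As the sequence $(t_n)$ is arbitrary, $\mathcal T$ is open in $[0,1]$.

If all $t_n$ belong to $\mathcal T$, the inequalities of Lemma \ref{lem:pos} pass to the limit and yield $p\geq0$ and $W\geq\min_{\partial\D}W$. This minimum is positive by Lemma \ref{lem:bdry}. Hence $|u|^2=\lambda_\alpha(h_t)h_t(W+p)>0$ in $\overline\D$, and $\mathcal T$ is closed. Therefore $\mathcal T=[0,1]$. \qed

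\section{Metrics with a curvature bound}\label{sec:FK}
In this section we prove Theorem \ref{thm:dots} \eqref{itm:FK} by comparing the area of the sets $U_s$ with that of the corresponding sets of the model surface.

\begin{proof}[Proof of Theorem \ref{thm:dots} \eqref{itm:FK}]
Set $\lambda:=\lambda_\alpha(\Omega)$. By Proposition \ref{prop:nonvan}, $\kappa\leq\kappa_\alpha\leq\lambda^2$ and Lemma \ref{lem:level} applies to the ground state. Note also that $\kappa A<4\pi$.

\smallskip
\emph{Step 1.} For $L\geq0$ and $s\in(0,\alpha]$, define
\[
	\widetilde\Phi_s(L):=\Phi_s\big(\max(L,2\pi\lambda^{-1}\sin2s)\big).
\]
This is a $C^1$ function of $L$. For $\lambda L\geq2\pi\sin2s$ we have $\lambda L-\pi\sin2s\geq\lambda L/2$, so that for all $L>0$
\begin{equation}\label{eqn:der}
	0\leq\widetilde\Phi_s'(L)\leq\frac4\lambda\Big(1-\frac{2\pi\sin2s}{\lambda L}\Big)_+.
\end{equation}
Moreover $\Phi_s\geq\widetilde\Phi_s$ wherever $\lambda L>\pi\sin2s$. Lemmas \ref{lem:level} and \ref{lem:bol} then give
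\begin{equation}\label{eqn:a}
	a'(s)\geq\widetilde\Phi_s\big(I(a(s))\big)\quad\text{for almost every }s\in(0,\alpha).
\end{equation}

Let $R$ be as in Lemma \ref{lem:model} \eqref{itm:m3}. For $s\in[0,\alpha]$, let $b(s)$ and $\ell(s)$ be the area and the perimeter of the model disk whose radius $r\in[0,R]$ satisfies $\vartheta_\lambda(r)=s$. Then $\ell=2\pi\sn(r)=I(b)$, and \eqref{eqn:ode} reads $b'=\Phi_s(\ell)$. By Lemma \ref{lem:model} \eqref{itm:m3},
\begin{equation}\label{eqn:ell}
	0\leq\lambda\ell(s)-2\pi\sin2s=O(s^3).
\end{equation}
Consequently,
\begin{equation}\label{eqn:b}
	b'(s)=\widetilde\Phi_s\big(I(b(s))\big).
\end{equation}

\smallskip
\emph{Step 2.} We claim that there is a constant $C$ such that
\begin{equation}\label{eqn:lip}
	\widetilde\Phi_s\big(I(b(s))\big)-\widetilde\Phi_s\big(I(x)\big)\leq C\big(b(s)-x\big)\quad\text{for }0<s\leq\alpha,\ 0\leq x\leq b(s).
\end{equation}
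If $I(x)\geq\ell(s)$, the left-hand side is non-positive. Otherwise, \eqref{eqn:der} and \eqref{eqn:ell} bound it by $C_1s^2(\ell(s)-I(x))$. Since $\ell(s)\geq c_1s$ on $(0,\alpha]$ for some $c_1>0$, we also have
\[
	\ell(s)-I(x)\leq\frac{I(b(s))^2-I(x)^2}{\ell(s)}\leq\frac{4\pi+2|\kappa|b(\alpha)}{c_1s}\big(b(s)-x\big).
\]
This proves \eqref{eqn:lip}.

Suppose that $a(s_2)<b(s_2)$ for some $s_2\in(0,\alpha]$. Let $s_1$ be the supremum of the $s\in[0,s_2]$ with $a(s)\geq b(s)$. As $a$ is non-decreasing and $b$ is continuous, $a(s_1)\geq b(s_1)$. Thus $s_1<s_2$ and $a<b$ on $(s_1,s_2]$. By \eqref{eqn:a}, \eqref{eqn:b} and \eqref{eqn:lip}, for $s$ in this interval,
\[
	(b-a)(s)\leq\int_{s_1}^s(b'-a')\leq C\int_{s_1}^s(b-a).
\]
Gronwall's lemma gives a contradiction. Hence $a\geq b$ on $[0,\alpha]$.

In particular $A\geq a(\alpha)\geq b(\alpha)$, which means $R_A\geq R$. Points \eqref{itm:m1} and \eqref{itm:m3} of Lemma \ref{lem:model} yield $\lambda_\alpha(B_\kappa)\leq\lambda$, with strict inequality unless $A=b(\alpha)$.

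\smallskip
\emph{Step 3.} Assume $A=b(\alpha)$, so that $a(\alpha)=b(\alpha)$, and fix $s_0\in(0,\alpha)$. By \eqref{eqn:der}, the map $x\mapsto\widetilde\Phi_s(I(x))$ is Lipschitz on $[b(s_0),A]$, uniformly in $s$. From \eqref{eqn:a} and \eqref{eqn:b} we get
\[
	0\leq(a-b)(s)\leq-\int_s^\alpha(a'-b')\leq C_0\int_s^\alpha(a-b)\quad\text{for }s\in[s_0,\alpha].
\]
Hence $a=b$ on $(0,\alpha]$. For almost every $s$ we now have
\[
	\Phi_s(L(s))\leq a'(s)=\Phi_s(\ell(s)),\qquad L(s)\geq I(a(s))=\ell(s)\geq2\pi\lambda^{-1}\sin2s.
\]
As $\Phi_s$ is strictly increasing in this range, $L(s)=\ell(s)$.

When $s\to\alpha$, the indicator function of $U_s$ converges in $L^1(\R^2)$ to that of $\D$. The perimeter weighted by a positive continuous extension of $h$ is lower semicontinuous, so $|\partial\Omega|\leq\ell(\alpha)=I(A)$. By the equality case in Bol's inequality, $\Omega$ is isometric to $B_\kappa$.
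\end{proof}

The cap $B_{\kappa_\alpha}$ has radius $2\alpha/\sqrt{\kappa_\alpha}$. Points \eqref{itm:m1} and \eqref{itm:m2} of Lemma \ref{lem:model}, together with Proposition \ref{prop:nonvan}, therefore give
\begin{equation}\label{eqn:cap}
	\lambda_\alpha(B_{\kappa_\alpha})^2=\kappa_\alpha.
\end{equation}

\section{Arbitrary metrics}\label{sec:conf}
We turn to Theorem \ref{thm:dots} \eqref{itm:conf}. When the conformal factor is a power of the density of a solution, the next lemma bounds the curvature from above.

\begin{lem}\label{lem:curv}
Let $H\in L^\infty(\D)$ be real and let $\psi=(u,v)\in W^{1,4}(\D,\C^2)$ solve $2\db u=-Hv$ and $2\dz v=Hu$. Then for all $\delta>0$,
\[
	-\Delta\log(|\psi|^2+\delta)\leq H^2\quad\text{in }\mathcal D'(\D).
\]
\end{lem}
\begin{proof}
Set $\Psi:=(u,\bar v)$ and $\rho:=|\Psi|^2$. Then $2\db\Psi=H(-v,\bar u)$, so that
\[
	\langle\db\Psi,\Psi\rangle_{\C^2}=0,\qquad4|\db\Psi|^2=H^2\rho,\qquad\dz\rho=\langle\dz\Psi,\Psi\rangle_{\C^2}.
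\]
The identity
\[
	\db\langle\dz\Psi,\Psi\rangle_{\C^2}-\dz\langle\db\Psi,\Psi\rangle_{\C^2}=|\dz\Psi|^2-|\db\Psi|^2
\]
holds for smooth functions, hence for $\Psi$ by density. It gives $\dz\db\rho=|\dz\Psi|^2-|\db\Psi|^2\in L^2(\D)$, so $\rho\in H^2_{loc}(\D)$. Since $|\dz\rho|^2\leq\rho|\dz\Psi|^2$, we obtain
\[
	\dz\db\log(\rho+\delta)=\frac{|\dz\Psi|^2-|\db\Psi|^2}{\rho+\delta}-\frac{|\dz\rho|^2}{(\rho+\delta)^2}\geq-\frac{H^2}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dots} \eqref{itm:conf}]
Set $\lambda:=\lambda_\alpha(\Omega)$. Fix $q\in(\frac43,2)$, and let $q':=q/(q-1)\in(2,4)$ and $\nu:=q/(2-q)>2$. Norms are taken for the Lebesgue measure on $\D$.

\smallskip
\emph{Step 1.} By \eqref{eqn:map} and the Rellich-Kondrachov theorem, $G$ is compact from $L^q$ to $L^{q'}$. Hence
\[
	\Gamma:=\sup_{\|f\|_{L^q}\leq1}\langle Gf,f\rangle>0
\]
is attained at some $f$ with $\|f\|_{L^q}=1$, and $\psi:=Gf=\Gamma|f|^{q-2}f$. Equivalently, $f=H\psi$ with
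\[
	H:=\Gamma^{-1}|f|^{2-q}=c|\psi|^{2\sigma},\qquad\sigma:=\frac{q'-2}2\in(0,1),\qquad\|H\|_{L^\nu}=\Gamma^{-1},
\]
for a constant $c>0$.

Let $\psi_0$ be a ground state of $\Omega$ and $f_0:=h\psi_0$. Then $\langle Gf_0,f_0\rangle=\lambda^{-1}\int_\D h|\psi_0|^2dx$. H\"older's inequality gives $\|f_0\|_{L^q}^2\leq\|h\|_{L^\nu}\int_\D h|\psi_0|^2dx$. Therefore
\begin{equation}\label{eqn:Hh}
	\|H\|_{L^\nu}\leq\lambda\|h\|_{L^\nu}.
\end{equation}

If $\psi\in L^s$ with $q'\leq s<2(q'-1)$, then $f\in L^{s/(q'-1)}$. By \eqref{eqn:map} and the Sobolev embedding, $\psi\in L^{s_1}$ with
\[
	\frac1{s_1}=\frac{q'-1}s-\frac12\leq\frac1s-\frac{4-q'}{2q'}.
\]
Starting from $s=q'$, after finitely many steps we get $f\in L^2$. Then $\psi$ and $f$ belong to every $L^s$ with $s<\infty$. So $\psi\in W^{1,4}(\D,\C^2)$, and $\psi$ and $H$ are continuous on $\overline\D$.

\smallskip
\emph{Step 2.} We claim that
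\begin{equation}\label{eqn:claim}
	\int_\D H^2dx\geq4\pi\sin^2\alpha.
\end{equation}
If not, pick $\delta>0$ so small that $H_\delta:=c(|\psi|^2+\delta)^\sigma$ satisfies $\int_\D H_\delta^2dx<4\pi\sin^2\alpha$. Since $H_\delta\geq H$,
\[
	\langle Gf,f\rangle=\int_\D H|\psi|^2dx\geq\int_\D H_\delta^{-1}|f|^2dx,
\]
and \eqref{eqn:var} gives $\lambda_\alpha(H_\delta)\leq1$. As $\psi=G(H\psi)$, Lemma \ref{lem:curv} applies and yields
\[
	-\Delta\log H_\delta\leq\sigma H^2\leq H_\delta^2.
\]

Let $\eta_\varepsilon\geq0$ be a mollifier supported in $\{|z|\leq\varepsilon/2\}$ and set
\[
	h_\varepsilon(z):=\exp\big((\eta_\varepsilon*\log H_\delta)((1-\varepsilon)z)\big),\qquad z\in\overline\D.
\]
These functions are smooth, they converge uniformly to $H_\delta$ as $\varepsilon\to0$, and
\[
	-\Delta\log h_\varepsilon(z)\leq(\eta_\varepsilon*H_\delta^2)((1-\varepsilon)z).
\]
The right-hand side converges uniformly to $H_\delta^2$. Thus the metric $h_\varepsilon^2|dz|^2$ has curvature $K_\varepsilon\leq1+o(1)$ and $\lambda_\alpha(h_\varepsilon)\leq1+o(1)$, while its area $A_\varepsilon$ tends to a limit smaller than $4\pi\sin^2\alpha$. For small $\varepsilon$ we get both
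\[
	K_\varepsilon A_\varepsilon\leq4\pi\sin^2\alpha\qquad\text{and}\qquad\lambda_\alpha(h_\varepsilon)^2A_\varepsilon<4\pi\sin^2\alpha.
\]
This contradicts Proposition \ref{prop:nonvan} and proves \eqref{eqn:claim}.

By \eqref{eqn:claim}, H\"older's inequality and \eqref{eqn:Hh},
\[
	2\sqrt\pi\sin\alpha\leq\pi^{\frac12-\frac1\nu}\|H\|_{L^\nu}\leq\pi^{\frac12-\frac1\nu}\lambda\|h\|_{L^\nu}.
\]
Letting $q\to\frac43$, that is $\nu\to2$, we obtain $\lambda^2A\geq4\pi\sin^2\alpha$.

\smallskip
\emph{Step 3.} Assume that $\lambda^2=\kappa_\alpha$. By \eqref{eqn:var} and the inequality just proved, every positive $\tilde h\in C^\infty(\overline\D)$ satisfies
\[
	\|\tilde h\|_{L^2}\int_\D\tilde h^{-1}|f_0|^2dx\geq2\sqrt\pi\sin\alpha\,\langle Gf_0,f_0\rangle,
\]
with equality for $\tilde h=h$. The first variation at $h$ vanishes, which means that $h$ is a constant multiple of $h^{-2}|f_0|^2=|\psi_0|^2$. In particular $\psi_0$ has no zero. Lemma \ref{lem:curv} with $H=\lambda h$ and $\delta\to0$ gives $K\leq\lambda^2=\kappa_\alpha$. By \eqref{eqn:cap} and Theorem \ref{thm:dots} \eqref{itm:FK} with $\kappa=\kappa_\alpha$, the disk $\Omega$ is isometric to $B_{\kappa_\alpha}$. The converse is \eqref{eqn:cap}.
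\end{proof}

\section{The massive operator}\label{sec:mass}
It remains to pass from Theorem \ref{thm:dots} to Theorem \ref{thm:main}. For $E>m$, define $\lambda(E)>0$ and $\alpha(E)\in[\frac\pi4,\frac\pi2)$ by
\[
	\lambda(E):=\sqrt{E^2-m^2},\qquad\tan\alpha(E):=\sqrt{\frac{E+m}{E-m}}.
\]
Then $\kappa_{\alpha(E)}=2\pi(E+m)/(EA)$. In particular,
\begin{equation}\label{eqn:equiv}
	\lambda(E)^2\geq\kappa_{\alpha(E)}\iff E(E-m)\geq\frac{2\pi}A\iff E\geq E_\star,
\end{equation}
and $\kappa_{\alpha(E_\star)}=\lambda(E_\star)^2=\kappa_\star$.

\begin{lem}\label{lem:mass}
Let $\Omega$ be a Riemannian disk of area $A$.
\begin{enumerate}
\item\label{itm:e1} Every positive eigenvalue $E$ of $D_m^\Omega$ satisfies $E>m$ and $\lambda(E)\geq\lambda_{\alpha(E)}(\Omega)$.
\item\label{itm:e2} If $E>m$ and $\lambda(E)\geq\lambda_{\alpha(E)}(\Omega)$, then $E_1(\Omega,m)\leq E$. If $\lambda(E)>\lambda_{\alpha(E)}(\Omega)$, then $E_1(\Omega,m)<E$.
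\end{enumerate}
\end{lem}
\begin{proof}
Let $(u_1,u_2)^\top$ be an eigenfunction associated with $E>0$. Integrating $\dz(\bar u_1u_2)$ over $\D$, we get
\[
	\int_{\partial\D}|u_1|^2ds=\int_\D\big((E-m)|u_1|^2-(E+m)|u_2|^2\big)h\,dx.
\]
If $E\leq m$, then $u_2=0$ and $u_1$ is holomorphic with zero trace, which is absurd. For $E>m$, the substitution $(u,v)=(u_1,-\rmi\tan\alpha(E)\,u_2)$ turns the eigenvalue equation into \eqref{eqn:sys} with $\lambda=\lambda(E)$ and $\alpha=\alpha(E)$, and conversely. This proves Point \eqref{itm:e1}.

It also shows that every zero of the continuous function $E\mapsto\lambda_{\alpha(E)}(\Omega)-\lambda(E)$ on $(m,+\infty)$ is an eigenvalue of $D_m^\Omega$. This function is positive on $(m,E_\star)$ by Theorem \ref{thm:dots} \eqref{itm:conf} and \eqref{eqn:equiv}. Point \eqref{itm:e2} follows from the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
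Set $E:=E_1(\Omega,m)$, $\lambda:=\lambda(E)$ and $\alpha:=\alpha(E)$. By Lemma \ref{lem:mass} \eqref{itm:e1} and Theorem \ref{thm:dots} \eqref{itm:conf},
\begin{equation}\label{eqn:chain}
	\lambda^2\geq\lambda_\alpha(\Omega)^2\geq\kappa_\alpha.
\end{equation}
Hence $E\geq E_\star$ by \eqref{eqn:equiv}. If $E=E_\star$, both inequalities in \eqref{eqn:chain} are equalities and $\Omega$ is isometric to $B_{\kappa_\alpha}=B_{\kappa_\star}$. Conversely, \eqref{eqn:cap} and Lemma \ref{lem:mass} \eqref{itm:e2} give $E_1(B_{\kappa_\star},m)\leq E_\star$, so equality holds for this cap. This proves the theorem for $\kappa\geq\kappa_\star$.

Let now $\kappa<\kappa_\star$. As $E\geq E_\star$, we have $\lambda^2\geq\kappa_\star>\kappa$. We distinguish two cases.

\underline{Case $\kappa\leq\kappa_\alpha$.} By \eqref{eqn:chain} and Theorem \ref{thm:dots} \eqref{itm:FK}, $\lambda\geq\lambda_\alpha(\Omega)\geq\lambda_\alpha(B_\kappa)$. The second inequality is strict unless $\Omega$ is isometric to $B_\kappa$.

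\underline{Case $\kappa>\kappa_\alpha$.} The radius of $B_\kappa$ is then larger than $2\alpha/\sqrt\kappa$. Points \eqref{itm:m1} and \eqref{itm:m2} of Lemma \ref{lem:model} give $\lambda_\alpha(B_\kappa)<\sqrt\kappa<\lambda$.

In both cases, Lemma \ref{lem:mass} \eqref{itm:e2} applied to $B_\kappa$ yields $E_1(B_\kappa,m)\leq E$, with strict inequality unless $\Omega$ is isometric to $B_\kappa$.
\end{proof}

\end{document}
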